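# Sharp exponents for the Betti numbers of sub-Pfaffian sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of growth of each Betti number of a set given by a first-order Pfaffian formula, in terms of the number $s$ and the degree $D$ of its functions. The number of quantifier blocks is arbitrary, the quantifier-free part need not be open or closed, and the variables may be unbounded.

We also lower by $k^2$ the exponent of $D$ in Zell's bound for the $k$-th Betti number of a Hausdorff limit in $\mathbb R^n$. For $k\le n-2$, the new exponent is within $k$ of the optimum. For Pfaffian limit sets, we obtain an exponent of $D$ within a factor 4 of the optimum.

## Introduction

### Origins of the problem

Khovanskii [K] bounded the number of non-degenerate solutions of a Pfaffian system. Zell's thesis [Z1] derived from this estimates for the Betti numbers of semi-Pfaffian sets, sub-Pfaffian sets and limit sets. Write $\ell$ for the length of the Pfaffian chain. For a quantifier-free formula in $n$ variables, the bound has order $s^nD^{n+\ell}$ [Z1, GV], and the exponent $n+\ell$ is attained [B+]. The situation for the other classes is as follows.

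- **Quantifiers.** Take $n_0$ free variables and alternating blocks of sizes $n_1,\dots,n_\nu$, listed from the outside in. If the quantifier-free part is open or closed in a cube, [GVZ] and [Z1, Ch. 3] give $s^{O(u)}D^{O(u+\ell v)}$, where $u=2^\nu n_0\cdots n_\nu$ and $v=4^\nu n_0^2\cdots n_{\nu-2}^2n_{\nu-1}$. Gabrielov and Vorobjov [GV] removed the topological hypothesis for one block. Mansfield and Vorobjov [MV] recently removed it for two blocks, with a bound polynomial in $2^{\ell^2M^2}s^{M^2}(DM)^{\ell M^2}$, where $M=n_0n_1n_2$. For polynomials, quantifier elimination [BPR] gives $D$ an exponent of the form $n_0\prod O(n_i)$.
- **Hausdorff limits.** The bound of [Z1, Ch. 5] and [Z2] for $b_k$ has order $D^{(k+1)(n+\ell)}$.
- **Relative closures.** For a single relative closure, [Z3] gives a singly exponential bound. Its exponents contain unspecified constants that depend on the domain (see Remark 5.3).

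> **Object of the paper.** *To find the true exponents in these estimates, without topological hypotheses on the defining formulas.*

### Overview of the results

**Sub-Pfaffian sets (Section 3).** Theorem 3.1, our main result, gives matching upper and lower bounds for every Betti number and every quantifier prefix. In particular, for fixed $\ell,n_0,\dots,n_\nu$ and $s$ large enough, the largest sum of Betti numbers has order exactly
$$(sD)^{\,n_0(n_1+1)\cdots(n_\nu+1)}\;D^{\,\ell\, n_0(n_1+1)\cdots(n_{\nu-1}+1)}.$$
For two blocks, the exponent of $s$ drops from $O(M^2)$ to at most $4M$. For one block, the upper bound is essentially that of [GVZ, GV].

**Hausdorff limits and limit sets (Sections 4 and 5).** Theorem 4.1 replaces $(k+1)(n+\ell)$ by $(k+1)(n+\ell)-k^2$. For the sum of the Betti numbers and fixed $\ell$, the exponent falls from $n^2+O(n)$ to $n^2/4+O(n)$, and the constant $1/4$ is optimal. Theorem 5.1 gives the exponent $n(n+1+\ell)$ for any Boolean combination of Hausdorff limits.

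### Some general remarks

The alternation of Alexander duality with descent comes from [GVZ]. The use of $n+1$ nested approximations is adapted from [GV], and the use of hypersurfaces in general position follows Basu, Pollack and Roy. The lower bounds combine interpolation, as in [B+], with the reuse of a subformula under a quantifier, as in [DH, We]. The main new ingredients are Proposition 3.3, which carries approximation through any number of quantifiers, and Lemma 4.2, which shows that a $k$-cycle needs thickening in only $n-k$ directions.

Some gaps remain. The exponents in Sections 4 and 5 are not determined exactly. All upper bounds inherit Khovanskii's factor $2^{L(L-1)/2}$, which we neither improve nor show to be necessary. Our domains are cut out by polynomials, whereas [Z1] allows more general ones. This is no restriction in Section 3.

## 1. Preliminaries

This section fixes the notation and collects five topological lemmas.

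### 1.1 Pfaffian functions and formats

A *domain of degree* $\gamma\ge1$ is a union $U$ of connected components of $\{h\neq0\}\subseteq\mathbb R^n$, where $h$ is a polynomial of degree at most $\gamma$. Degrees add under intersection. An *open box* (a product of open intervals, bounded or not) is a domain of degree $2n$. Compact boxes always have non-empty interior. Put
$$H_\varepsilon=h^2-\varepsilon(1+|x|^2)^{\gamma+1},\qquad K_\varepsilon=\{x\in U\mid H_\varepsilon(x)\ge0\}.\tag{1}$$
The set $K_\varepsilon$ is compact. On any given compact subset of $U$, we have $H_\varepsilon>0$ for $\varepsilon\ll1$.

A *Pfaffian chain* on $U$ is a sequence of analytic functions $f_1,\dots,f_\ell$ with $\partial f_i/\partial x_j=P_{ij}(x,f_1,\dots,f_i)$, where the $P_{ij}$ are polynomials. Its degree is $\max\deg P_{ij}$. A *Pfaffian function* of degree $\beta$ is a polynomial of degree $\beta$ in $x,f_1,\dots,f_\ell$.

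A subset of $U$ has *format* $(n,\ell,D,s)$ if it is given by a Boolean combination of sign conditions on at most $s$ such functions, the functions and the chain having degree at most $D$.

*Definable* refers to the Pfaffian closure of the real field, which is o-minimal [W, S]. We freely use dimension theory, definable choice, triangulation and generic triviality [vdD]. Homology has rational coefficients, and $b=\sum_k b_k$. We write
$$\Lambda(N,L)=2^{L(L-1)/2}(N+L+1)^{O(N+L)}.$$
From here on, all implied constants are absolute, and they may change at each occurrence.

### 1.2 Topological lemmas

The first lemma is a classical construction; compare [MV, Lemma 2.6].

**Lemma 1.1 (Core and envelope).** *For every definable $S\subseteq\mathbb R^n$ there are definable sets $A\subseteq S\subseteq A^+$, with $A$ compact and $A^+$ open, such that $A$ is a deformation retract of both $S$ and $A^+$. Consequently,*
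$$b_k(S)\le b_k(T)\quad\text{whenever}\quad A\subseteq T\subseteq A^+.$$
*Moreover, $b_k(S)=0$ for $k\ge n$. If $S$ is bounded, then $b_k(S)=\tilde b_{n-1-k}(\mathbb R^n\setminus S)$ for $0\le k<n$.*

**Proof.** Triangulate $\mathbb S^n=\mathbb R^n\cup\{\infty\}$ compatibly with $S$ and $\infty$, and subdivide barycentrically. Let $A$ be the full subcomplex on the barycentres of the open simplices contained in $S$. Let $A^+$ be its open star.

Shrinking the weights of all other vertices to zero retracts $A^+$ onto $A$. A point lies in the original open simplex of largest dimension whose barycentre has positive weight at that point. Hence $A\subseteq S\subseteq A^+$, and the retraction preserves $S$. The isomorphism $H_k(A)\to H_k(A^+)$ factors through $H_k(T)$, which gives the inequality.

In the same way, $\mathbb S^n\setminus S$ and $\mathbb S^n\setminus A$ both retract onto $\mathbb S^n\setminus A^+$. The last two assertions now follow from Alexander duality for $A$. $\square$

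We call $A$ a *core* and $A^+$ an *envelope* of $S$.

**Lemma 1.2 (Descent).** *Let $X_1,\dots,X_u\subseteq\mathbb R^{n+m}$, with $m\ge0$, be definable and either all compact or all open. Let $Y\subseteq\mathbb R^n$ be the union of their projections. For $I=(i_0,\dots,i_p)$, put*
$$W_I=\{(x,y_0,\dots,y_p)\mid (x,y_j)\in X_{i_j}\text{ for all }j\}.$$
*Then $b_0(Y)+\dots+b_{\kappa-1}(Y)\le\kappa u^\kappa\max b(W_I)$, the maximum being over all $I$ of length at most $\kappa$.*

**Proof.** For a definable continuous surjection onto $Y$ that is closed or has local sections, one has $b_k(Y)\le\sum_{p+q=k}b_q(W^p)$, where $W^p$ is the $(p+1)$-fold fibered product ([GVZ, Theorem 1], [Z1, Ch. 3]). Apply this to $\bigsqcup X_i\to Y$, for which $W^p=\bigsqcup W_I$. $\square$

**Lemma 1.3 (Patching).** *Let a compact set $A\subseteq\mathbb R^n$ be partitioned into finitely many definable sets $C$. Let $\mathcal T$ be a collection of open definable sets. Suppose that for every choice of compact definable sets $K_C\subseteq C$, some member of $\mathcal T$ contains $\bigcup K_C$. Then $n+1$ members of $\mathcal T$ cover $A$.*

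**Proof.** Triangulate $A$ compatibly with the partition. Suppose that $T_0,\dots,T_{j-1}$ cover the $(j-1)$-skeleton. The uncovered part of each open $j$-simplex is then compact, so one more member completes a cover of the $j$-skeleton. $\square$

A *lattice combination* of functions is a function built from them by finitely many operations $\max$ and $\min$.

**Lemma 1.4 (Separation by sign conditions).** *Let $S\subseteq U\subseteq\mathbb R^n$ be given by a Boolean combination of sign conditions on continuous definable functions $p_1,\dots,p_s$. Let $A\subseteq S$ and $B\subseteq U\setminus S$ be compact and definable. Then some lattice combination of at most $4(n+1)s$ functions of the form $\pm p_i+\mathrm{const}$ is positive on $A$ and negative on $B$.*

**Proof.** If $S$ is empty, take $\min(p_1-1,-p_1-1)$. Otherwise, let $\sigma$ range over the sign vectors that occur on $S$, and put
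$$g_{\delta,\eta}=\max_\sigma\min_i\varphi_{\sigma,i},\qquad \varphi_{\sigma,i}=\begin{cases}\sigma_ip_i-\delta&\text{if }\sigma_i\ne0,\\ \eta-|p_i|&\text{if }\sigma_i=0.\end{cases}\tag{2}$$
Partition $A$ by sign vectors, and choose a compact subset of each part. For small $\delta>0$, the function $g_{\delta,\eta}$ is positive on these subsets for all $\eta>0$.

With $\delta$ fixed, the compact sets $B\cap\{g_{\delta,\eta}\ge0\}$ decrease to the empty set as $\eta\to0$. So $g_{\delta,\eta}<0$ on $B$ for small $\eta$. By Lemma 1.3, the maximum of $n+1$ such functions is positive on all of $A$. $\square$

**Lemma 1.5 (Walls).** *Let $S\subseteq\mathbb R^n$ have core $A$ and envelope $A^+$. Let $(\Delta_c)$ be a definable family of compact sets, indexed by an open interval, such that each point lies in finitely many $\Delta_c$. Suppose that each $\Delta_c$ contains the boundary of an open definable set $T_c$ with $A\subseteq T_c\subseteq A^+$. Then*
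$$b(S)\le n(n+1)^n(1+b(\Delta))$$
*for some union $\Delta$ of at most $n$ of the sets $\Delta_c$.*

**Proof.** The set $\{(x,c_0,\dots,c_n)\mid x\in\bigcap\Delta_{c_i}\}$ has dimension at most $n$. We can therefore choose $c_0,\dots,c_n$ with $\bigcap\Delta_{c_i}=\varnothing$. The union of the open sets $T_{c_i}\setminus\Delta_{c_i}$ then lies between $A$ and $A^+$.

An intersection of some of these open sets is a union of components of $\mathbb R^n\setminus\Delta$, where $\Delta$ is the union of the corresponding $\Delta_{c_i}$. Since $b(\mathbb R^n\setminus\Delta)=1+b(\Delta)$, Lemma 1.2 with $m=0$ gives the result. $\square$

## 2. Betti numbers of semi-Pfaffian sets

The estimates of this section are known in substance [K, Z1, GV]. We prove them because we need their dependence on the domain. Throughout, $U\subseteq\mathbb R^N$ is a domain of degree $\gamma$ carrying a chain of length $L$.

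**Proposition 2.1 (Khovanskii's bound).** *Suppose that $\beta$ bounds $\gamma$, the degree of the chain, and the degrees of $q_1,\dots,q_N$. Then the system $q_1=\dots=q_N=0$ has at most $\gamma\Lambda(N,L)\beta^{N+L}$ non-degenerate solutions in $U$.*

**Proof.** Write $q_i=G_i(x,f(x))$, and fix $m$ non-degenerate solutions. Choose $\varepsilon>0$ so that
$$H(x,y,\tau)=h(x)^2-\varepsilon(1+|x|^2+|y|^2)^{\gamma+1}-\tau^2$$
is positive at the corresponding points $(x,f(x),0)$. The set $\{x\in U,\ H\ge-\varepsilon/2\}$ is compact. Let $\Gamma_j\subseteq U\times\mathbb R^{L+1}$ be given by $y_i=f_i(x)$ for $i\le j$. The system $H=G_1=\dots=G_N=0$ has at least $m$ non-degenerate solutions on $\Gamma_L$.

Suppose we have $N+1+L-j$ polynomial equations, including $H=c$ with $|c|<\varepsilon/2$, that have at least $m$ non-degenerate solutions on $\Gamma_j$. These solutions persist after a small generic change of the constant terms. The equations then define a smooth compact curve $C\subseteq\Gamma_{j-1}$ transverse to $\Gamma_j$.

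Put $\omega_i=dy_i-\sum_aP_{ia}(x,y)\,dx_a$. The differentials of the equations, together with $\omega_1,\dots,\omega_{j-1}$, have a cross product $\xi$ that is tangent to $C$ and nowhere zero on it. The polynomial $J=\omega_j(\xi)$ equals the derivative of $y_j-f_j$ along $\xi$ at each point of $C\cap\Gamma_j$. It therefore has opposite signs at consecutive such points of $C$. Adding the equation $J=c'$, for a small regular value $c'$ of $J|_C$, gives at least $m$ non-degenerate solutions on $\Gamma_{j-1}$.

The degree of $J$ is at most $L\beta$ plus the sum of the degrees of the previous equations. This quantity starts at no more than $(N+L+4)\beta$ and at most doubles at each step. Bézout's inequality on $\Gamma_0$ gives
$$m\le(2\gamma+2)\,\beta^N\,2^{L(L-1)/2}\,[(N+L+4)\beta]^L.\qquad\square$$

**Lemma 2.2 (Basic sets).** *Let $Z=\{x\in U\mid q_1\ge0,\dots,q_e\ge0\}$. If $\beta$ bounds $\gamma$, the degree of the chain, and $\sum\deg q_i$, then $b(Z)\le\gamma\Lambda(N,L)\beta^{N+L}$.*

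**Proof.** We adapt Milnor's argument [M]. Take a core $A$ and an envelope $A^+$ of $Z$, and choose $H_\varepsilon>0$ on $A$. Since $K_\varepsilon$ is compact, for small $\eta>0$ the set
$$\Omega=\{x\in U\mid H_\varepsilon>0,\ q_1>-\eta,\dots,q_e>-\eta\}$$
lies between $A$ and $A^+$.

Put $F=H_\varepsilon\prod(q_i+\eta)$. For generic $a\in\mathbb R^N$, the function $\langle a,x\rangle-\log F$ is a proper Morse function on $\Omega$, bounded below. Its critical points are non-degenerate solutions of the equations $\partial F/\partial x_j=a_jF$, which have degree at most $6\beta$. Proposition 2.1 bounds their number, and hence $b(\Omega)$. $\square$

Equations are covered by this lemma, since they can be replaced by one inequality $-\sum q_i^2\ge0$.

**Proposition 2.3 (Arbitrary formulas).** *If $X\subseteq U$ has format $(N,L,D,s)$ and $\gamma\le D$, then $b(X)\le\gamma\Lambda(N,L)s^ND^{N+L}$.*

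**Proof.** Take a core $A$ and an envelope $A^+$ of $X$, and choose $H_\varepsilon>0$ on $A$. Let $g$ be given by Lemma 1.4 for $A$ and $B=K_\varepsilon\setminus A^+$. For small $c>0$, the set $T_c=\{x\in U\mid\min(g,H_\varepsilon)>c\}$ lies between $A$ and $A^+$. Its boundary is contained in
$$\Delta_c=\bigcup_\varphi\{x\in K_\varepsilon\mid\varphi(x)=c\},$$
where $\varphi$ ranges over $H_\varepsilon$ and the functions from which $g$ is built.

Lemma 1.5 applies. A union of $N$ sets $\Delta_c$ is a union of $O(N^2s)$ compact sets, whose intersections satisfy Lemma 2.2 with $\beta=O(D)$. Lemma 1.2 with $m=0$ finishes the proof. $\square$

Multiplying $s$, $D$ or $\gamma$ by $(N+1)^{O(1)}$ only changes the constant in $\Lambda$. We use this without further comment.

## 3. Betti numbers of sub-Pfaffian sets

Let $\nu\ge1$, let $U_j\subseteq\mathbb R^{n_j}$ be open boxes with $n_j\ge1$, and put $n=n_0+\dots+n_\nu$. Given $X\subseteq U_0\times\dots\times U_\nu$ of format $(n,\ell,D,s)$ and alternating quantifiers $Q_1,\dots,Q_\nu$, consider
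$$S=\{\mathbf x_0\in U_0\mid Q_1\mathbf x_1\in U_1\ \cdots\ Q_\nu\mathbf x_\nu\in U_\nu,\ (\mathbf x_0,\dots,\mathbf x_\nu)\in X\}.\tag{3}$$
Formulas restricted to a closed cube, as in [Z1, GVZ, MV], reduce to this form by adding $2n$ linear functions.

Fix $0\le k<n_0$. Put $\kappa=k+1$ if $Q_1=\exists$, and $\kappa=n_0-k$ if $Q_1=\forall$. Define
$$N_0=\kappa,\qquad N_1=n_0+\kappa n_1,\qquad N_j=(n_j+1)N_{j-1}\quad(2\le j\le\nu).$$

**Theorem 3.1 (Sharp exponents).** *Let $N=N_\nu$ and $L=\ell N_{\nu-1}$.*

*(a) Every set (3) satisfies*
$$b_k(S)\le2^{L(L-1)/2}(N+L)^{O(N+L)}\,s^ND^{N+L}.$$

*(b) There is an absolute constant $c_0$ with the following property. For every prefix, all $k$, $\ell$ and $D\ge1$, and all $s\ge c_0N^2$, some set (3) with $U_j=\mathbb R^{n_j}$ satisfies*
$$b_k(S)\ge(N+L)^{-O(N+L)}\,s^ND^{N+L}.$$

We first replace $S$ by a set described by a continuous function. We then bound the Betti numbers of such sets by induction, and finally construct the examples.

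### 3.1 Separation by minimax functions

Put $m=n+1$ and $t=4(n+1)s$.

**Definition 3.2 (Levels).** A function on an open box $V$ has *level $\nu+1$* if it is a lattice combination of at most $t$ Pfaffian functions in one chain on $V$ of length at most $\ell$, all degrees being at most $D$. It has *level $j\le\nu$* if it has the form
$$g(z)=-\max_{1\le a\le m}\ \max_{y\in R_a}g_a(z,y),\tag{4}$$
where $R_a$ is a compact box in an open box $V_a\subseteq\mathbb R^{n_j}$, and $g_a$ has level $j+1$ on $V\times V_a$.

These functions are continuous and definable. Adding dummy variables preserves the level.

**Proposition 3.3 (Separation).** *Let $1\le j\le\nu+1$ and $V=U_0\times\dots\times U_{j-1}$. Let $S'\subseteq V$ be defined by the alternating prefix $\forall\mathbf x_j\exists\mathbf x_{j+1}\cdots$, followed by a condition of format $(n,\ell,D,s)$. For any compact definable $A\subseteq S'$ and $B\subseteq V\setminus S'$, some function of level $j$ is positive on $A$ and negative on $B$.*

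**Proof.** The case $j=\nu+1$ is Lemma 1.4, and we use descending induction.

The set $V\setminus S'$ is the projection of a set $S''\subseteq V\times U_j$ of the same kind, with index $j+1$. Choose a definable map $\sigma:B\to U_j$ whose graph lies in $S''$. Partition $B$ into finitely many definable sets $C$ on which $\sigma$ is continuous.

Let $K_C\subseteq C$ be compact and definable. The graph $A'$ of $\sigma$ over $\bigcup K_C$ is a compact subset of $S''$. It lies in $V\times R$ for some compact box $R\subseteq U_j$. The compact set $A\times R$ misses $S''$. By induction, some $g'$ of level $j+1$ is positive on $A'$ and negative on $A\times R$. Therefore
$$G(z)=\max_{y\in R}g'(z,y)$$
is positive on $\bigcup K_C$ and negative on $A$.

By Lemma 1.3, there are $m$ such functions $G_a$ for which the sets $\{G_a>0\}$ cover $B$. Take $g=-\max_aG_a$. $\square$

### 3.2 The induction on quantifiers

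A *piece* of level $j$, dimension $d$ and width $r$ is a set of one of the forms
$$\{z\in R\mid g_1\ge0,\dots,g_r\ge0\},\qquad\{z\in\operatorname{int}R\mid g_1>0,\dots,g_r>0\}.$$
Here $R$ is a compact box in an open box $V\subseteq\mathbb R^d$, and the $g_i$ have level $j$ on $V$. Let $\mathcal E_j(d,r)$ be the supremum of $b(W)$ over pieces $W$ of level $j$, dimension at most $d$ and width at most $r$. Concatenating chains and applying Proposition 2.3 gives
$$\mathcal E_{\nu+1}(d,r)\le\Lambda(d,r\ell)\,(rt+2d)^dD^{d+r\ell}.\tag{5}$$

**Lemma 3.4 (One block).** *Let $W$ be a piece of level $j\le\nu$, dimension $d$ and width $r$. For $1\le e\le d$,*
$$b_{d-e}(W)+\dots+b_{d-1}(W)\le e\,(mr+2d)^e\,\mathcal E_{j+1}(d+en_j,\,e).$$
*In particular,*
$$\mathcal E_j(d,r)\le d\,(mr+2d)^d\,\mathcal E_{j+1}((n_j+1)d,\,d).\tag{6}$$

**Proof.** Write $g_i$ as in (4), with functions $g_{i,a}$ and boxes $R_{i,a}$. Choose a compact box $R'\subseteq V$ with $R\subseteq\operatorname{int}R'$.

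If $W$ is of the first form, put $Y=\operatorname{int}R'\setminus W$. This is the union of the $2d$ open boxes that lie beyond the facets of $R$ and of the projections of the $mr$ open sets
$$\{(z,y)\in\operatorname{int}(R'\times R_{i,a})\mid g_{i,a}>0\}.$$

If $W$ is of the second form, put $Y=R'\setminus W$. This is the union of the closures of those $2d$ boxes and of the projections of the $mr$ compact sets
$$\{(z,y)\in R'\times R_{i,a}\mid g_{i,a}\ge0\}.$$

Regard each of the $2d$ boxes as the projection of its product with an open, respectively closed, cube in $\mathbb R^{n_j}$. In both cases, a non-empty fibered product of at most $e$ of these sets is a piece of level $j+1$, dimension at most $d+en_j$ and width at most $e$.

Since $Y$ is homotopy equivalent to $\mathbb R^d\setminus W$, duality bounds the left-hand side by $b_0(Y)+\dots+b_{e-1}(Y)$. Now apply Lemma 1.2. $\square$

**Proof of Theorem 3.1(a).** Take a core $A$ and an envelope $A^+$ of $S$. Let $R\subseteq U_0$ be a compact box containing $A$, and put $B=R\setminus A^+$.

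If $Q_1=\forall$, Proposition 3.3 gives $g$ of level 1 such that $\{x\in R\mid g\ge0\}$ lies between $A$ and $A^+$. Apply Lemma 3.4 with $e=\kappa$.

If $Q_1=\exists$, apply Proposition 3.3 to $U_0\setminus S$, with $A$ and $B$ exchanged. Then $\{x\in R\mid g\le0\}$ lies between $A$ and $A^+$. It is a union of $m$ projections of compact pieces of level 2 and width 1, so Lemma 1.2 applies.

In both cases,
$$b_k(S)\le\kappa(m+2n_0)^\kappa\,\mathcal E_2(N_1,N_0).$$
We have $n\le N$ and $N_j\ge2N_{j-1}$, so $\sum N_j\le2N$. Using (6) for $j=2,\dots,\nu$ therefore gives
$$b_k(S)\le N^{O(N)}\,\mathcal E_{\nu+1}(N_\nu,N_{\nu-1}),$$
and (5) completes the proof. $\square$

### 3.3 Lower bounds

Let $z$ be the first coordinate of $\mathbf x_\nu$. We use the chain $e^{\mu_1z},\dots,e^{\mu_\ell z}$, where the $\mu_i$ are linearly independent over $\mathbb Q$.

The polynomials of degree at most $D$ in $z$ and these exponentials form a space of functions of dimension $E+1=\binom{D+\ell+1}{\ell+1}$. Note that $E\ge D^{\ell+1}/(\ell+1)!$. By Rolle's theorem, a non-zero sum $\sum P_a(z)e^{\lambda_az}$ with distinct real $\lambda_a$ has fewer than $\sum(\deg P_a+1)$ real zeros. Hence *any $E$ real numbers form the exact zero set of a function in this space.*

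For $j\le\nu$, let $\Sigma_j$ be the class of sets defined by formulas $\exists\mathbf x_j\forall\mathbf x_{j+1}\cdots\Phi$ in which the witness $\mathbf x_j$ can always be taken in a fixed bounded set. Here $\Phi$ uses functions of degree at most $D$ in our chain, and their number is the *cost*. Let $\Pi_j$ be the class of complements of these sets. The class $\Pi_{\nu+1}$ consists of the quantifier-free sets.

A semi-algebraic set of degree at most $D$ belongs to all these classes. Projecting a bounded set of $\Pi_{j+1}$ along $\mathbf x_j$ gives a set of $\Sigma_j$.

**Lemma 3.5 (Sharing variables).** *A union of $e$ sets of $\Sigma_j$ belongs to $\Sigma_j$, and an intersection of $e$ sets of $\Pi_j$ belongs to $\Pi_j$. The cost is at most $2e$ plus the sum of the costs.*

**Proof.** It suffices to treat unions with $j\le\nu$. Let $y$ be the first coordinate of $\mathbf x_j$, and suppose that witnesses can be taken with $|y|<R$. In the $i$-th formula, replace $y$ by $y-2iR$ and add the condition $|y-2iR|<R$.

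For each $\mathbf x_j$, at most one of these conditions holds. So the disjunction of the formulas commutes with all the inner quantifiers. When $j=\nu$, the translation merely multiplies each exponential by a constant. $\square$

For $0<\theta<1$, define the *comb* $C(M,\theta)=\bigcup_{i=0}^{M-1}[i,i+\theta)$. Fix an integer $\sigma\ge2$, and put
$$M_{\nu+1}=\sigma D,\qquad M_\nu=\sigma E(\sigma D)^{n_\nu},\qquad M_j=M_{j+1}^{\,n_j+1}\quad(j<\nu).$$

**Lemma 3.6 (Combs).** *For every $\theta$, the comb $C(M_j,\theta)$ belongs to $\Pi_j$, with cost $O(\sigma\prod_{i\ge j}(n_i+1))$. For $j\le\nu$, it is also the projection along $\mathbf x_j$ of a bounded set of $\Pi_{j+1}$ of such a cost.*

**Proof.** The comb $C(D,\theta)$ equals $\{p=0\}\cup\{pq<0\}$, where $p(u)=\prod_{i=0}^{D-1}(u-i)$ and $q(u)=p(u-\theta)$. So $C(M_{\nu+1},\theta)$ has cost $2\sigma$.

Now let $j\le\nu$, and write $M=M_{j+1}$ and $d=n_j$. If $j=\nu$, expansion in base $M$ shows that $u\in C(M_\nu,\theta)$ if and only if
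$$u-My_1-\dots-M^{d-1}y_{d-1}-M^dz\in C(M,\theta)$$
for some $y_i\in\{0,\dots,M-1\}$ and $z\in\{0,\dots,\sigma E-1\}$. Each of these finite sets has cost $\sigma$.

If $j<\nu$, choose $\theta_i>0$ with $\sum_{i=0}^dM^i\theta_i=\theta$. Then $u\in C(M_j,\theta)$ if and only if
$$u-My_1-\dots-M^dy_d\in C(M,\theta_0)$$
for some $y_i\in C(M,\theta_i)$, $1\le i\le d$. By induction and Lemma 3.5, these $d+1$ conditions define a bounded set of $\Pi_{j+1}$.

In both cases $C(M_j,\theta)\in\Sigma_j$. The identity
$$\theta+C(M_j,1-\theta)=[0,M_j)\setminus C(M_j,\theta)$$
then puts every comb with $M_j$ teeth in $\Pi_j$.

The costs admit bounds $a_j$ with $a_{\nu+1}=2\sigma$ and $a_j=(n_j+1)(a_{j+1}+2)+6$. Hence $a_j+10\le(n_j+1)(a_{j+1}+10)$, which gives the estimate. $\square$

**Proof of Theorem 3.1(b).** Put
$$G=\{u\in[0,M_1)^\kappa\mid u_i\in C(M_1,\tfrac12)\text{ for some }i\},\qquad S=G\times C(M_2,\tfrac12)^{n_0-\kappa}.$$
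The set $S$ is a union of $\kappa$ sets, one for each $i$. Each is the projection of a bounded intersection of sets of $\Pi_2$. By Lemmas 3.5 and 3.6, $S\in\Sigma_1$ with cost $O(\sigma N^2)$. We may therefore take $\sigma$ of order $s/N^2$.

The boundaries of the cubes $\prod_{a=1}^\kappa[i_a+\frac14,i_a+\frac54]$, for integers $0\le i_a\le M_1-2$, lie in $G$. The centres of these cubes lie outside $\overline G$, and each boundary winds around its own centre only. These cycles are thus independent in both $G$ and $\overline G$. Consequently,
$$b_{\kappa-1}(S)\ge(M_1-1)^\kappa M_2^{\,n_0-\kappa}\ge2^{-\kappa}(\sigma D)^N(E/D)^{N_{\nu-1}}.$$
Since $E/D\ge(D/(\ell+1))^\ell$, this proves (b) for $Q_1=\exists$.

For $Q_1=\forall$, take the complement of $S$. By duality, $b_{n_0-\kappa}(\mathbb R^{n_0}\setminus S)\ge b_{\kappa-1}(S)$. $\square$

## 4. Topology of Hausdorff limits

A *family of format* $(n,\ell,D,s)$ is a bounded semi-Pfaffian set $X\subseteq\mathbb R^n\times(0,1)$ whose description, for each fixed $\lambda$, gives the fiber $X_\lambda$ that format on a domain of degree $\gamma\le D$. Its *Hausdorff limit* is $\check X=\{x\mid(x,0)\in\overline X\}$. The fibers need not be compact.

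**Theorem 4.1 (Hausdorff limits).** *Let $0\le k<n$, $N=(k+1)n-k^2$ and $L=(k+1)\ell$. Every family of format $(n,\ell,D,s)$ satisfies*
$$b_k(\check X)\le\gamma\Lambda(N,L)\,s^ND^{N+L}.$$
*If $k\le n-2$ and $s\ge c_0N^2$, some family of this format satisfies*
$$b_k(\check X)\ge(N+L)^{-O(N+L)}\,s^{N-k}D^{N+L-k}.$$

For fibers lying on a variety of dimension $d$, [Z1] gives $s$ the exponent $(k+1)d$. That refinement remains better in $s$ when $d$ is small.

### 4.1 Thickening a cycle

Put $c=n-k$. Write $x=(\pi x,w(x))\in\mathbb R^k\times\mathbb R^c$, and let $B_\delta=\{0\}\times[-\delta,\delta]^c$.

**Lemma 4.2 (Partial thickening).** *Let $Z$ and $K$ be compact definable sets such that $\pi|_Z$ has finite fibers and $Z+B_\delta\subseteq K$. Let $\mathcal N\supseteq K$ be open, bounded and definable. Then the image of $H_k(Z)$ in $H_k(\mathcal N)$ is contained in the image of $H_k(\operatorname{int}K)$.*

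**Proof.** Triangulate $\mathbb S^n$ so that $Z$, $F=\mathbb S^n\setminus\operatorname{int}K$ and $F_0=\mathbb S^n\setminus\mathcal N$ are subcomplexes. Duality identifies $H_k(\operatorname{int}K)\to H_k(\mathcal N)$ with the first map of the exact sequence
$$H^c(\mathbb S^n,F)\to H^c(\mathbb S^n,F_0)\to H^c(F,F_0).$$
So let $z$ be a simplicial $k$-cycle of $Z$, and let $\zeta$ be a simplicial $c$-chain of $F$ with boundary in $F_0$. We must show that the intersection number $\zeta\cdot z$ is zero. This number does not change if $z$ is translated by a vector of $B_\delta$.

The set
$$E=\{(x,y)\in(|\zeta|\cap\mathbb R^n)\times Z\mid\pi x=\pi y\}$$
has finite fibers over $|\zeta|$, so $\dim E\le c$. By generic triviality, $E\to|\zeta|$ is locally a trivial finite covering outside a closed subset of dimension less than $c$. Therefore, for generic $v\in(-\delta,\delta)^c$, the map
$$\Psi(x,y)=(\pi x-\pi y,\ w(x)-w(y)-v)$$
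has finitely many zeros in $|\zeta|\times Z$, and near each of them $E$ is the graph of a continuous map $x\mapsto y(x)$. Up to sign, $\zeta\cdot z$ is the sum of the local degrees of $\Psi$ on $\zeta\times z$ at these zeros.

Fix a zero $(x_0,y_0)$. The map $\psi(x)=w(x)-w(y(x))-v$ has an isolated zero at $x_0$. We perform two linear homotopies near $(x_0,y_0)$.

First, replace the second component of $\Psi$ by $\psi(x)$. The two agree wherever the first component vanishes. Next, replace the first component by $\pi x_0-\pi y$. The two agree wherever $\psi$ vanishes. Neither homotopy creates zeros, so the local degree is that of
$$(x,y)\mapsto(\pi x_0-\pi y,\ \psi(x)).$$

If this degree were non-zero, $\pi$ would map every neighbourhood of $y_0$ in $Z$ onto a neighbourhood of $\pi y_0$. Since $v$ lies in the open cube, $x_0=y_0+(0,v)$ would be an interior point of $Z+B_\delta$. This contradicts $x_0\in F$. Hence all the local degrees vanish. $\square$

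### 4.2 Proof of Theorem 4.1

We may assume that $Y=\check X$ is non-empty. We may also assume that the fibers are compact. Indeed, keep only the points of $X_\lambda$ where $|h|\ge\tau$ and where each defining function is zero or has absolute value at least $\tau$. These compact sets increase to $X_\lambda$ as $\tau\to0$. Choose $\tau=\tau(\lambda)$ definably so that they are $\lambda$-dense in $X_\lambda$. The resulting definable family has the same limit, and its fibers use at most $3s+2$ functions.

**Step one:** *choice of coordinates.* Let $Z$ be the $k$-skeleton of a triangulation of $Y$. A definable set of dimension less than that of the ambient space has finite fibers under some linear projection along a line [vdD, Ch. 7, (4.2)]. Using this $c$ times, we choose linear coordinates in which $\pi|_Z$ has finite fibers. The format is unchanged.

The compact triangulable set $Y$ is a retract of a bounded open definable neighbourhood $\mathcal N$. Choose $\delta$ so that $K=Y+B_\delta\subseteq\mathcal N$, and let $A$ be a core of $\operatorname{int}K$. Since $H_k(Z)\to H_k(Y)$ is onto, Lemma 4.2 shows that the composite $H_k(A)\to H_k(\mathcal N)\to H_k(Y)$ is onto. Therefore
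$$b_k(Y)\le b_k(T)\quad\text{whenever}\quad A\subseteq T\subseteq\mathcal N.\tag{7}$$

**Step two:** *covering by translates.* Let $P=\{(x,\lambda)\mid x\in X_\lambda+B_\delta\}$, and let $P'$ be its boundary in $\mathbb R^n\times(0,1)$. We have $\dim P'\le n$. So the closed set $\Gamma=\{x\mid(x,0)\in\overline{P'}\}$ has dimension at most $n-1$.

If $x\in K\setminus\Gamma$, a small open half-ball in $\{\lambda>0\}$ centred at $(x,0)$ meets $P$ and misses $P'$. Being connected, it lies in $P$. Thus a fixed neighbourhood of $x$ lies in $X_\lambda+B_\delta$ for all $\lambda\ll1$.

The set $\{(x,v_0,\dots,v_n)\mid x\in\bigcap(\Gamma+v_i)\}$ has dimension at most $n+(n+1)(n-1)<n(n+1)$. Hence there are arbitrarily small $v_0,\dots,v_n\in\mathbb R^n$ with $\bigcap(\Gamma+v_i)=\varnothing$. Take them so small that $A-v_i\subseteq K$ and $K+v_i\subseteq\mathcal N$. Every point of $A$ then lies in some $(K\setminus\Gamma)+v_i$. By compactness, for $\lambda\ll1$ the set
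$$T=\bigcup_{i=0}^n(X_\lambda+v_i+B_\delta)$$
lies between $A$ and $\mathcal N$.

**Step three:** *descent.* The set $T$ is the union of the projections along $w'$ of the compact sets
$$\{(u,w,w')\mid(u,w')\in X_\lambda+v_i,\ |w-w'|_\infty\le\delta\}.$$
Their fibered products have coordinates $(u,w,w_0,\dots,w_p)$. Move $w$ linearly to the centre of the smallest product of intervals containing $w_0,\dots,w_p$. This retracts the fibered product onto a copy of
$$\{(u,w_0,\dots,w_p)\mid(u,w_j)\in X_\lambda+v_{i_j},\ |w_j-w_{j'}|_\infty\le2\delta\text{ for all }j,j'\}.$$

For $p\le k$, this set is semi-Pfaffian in at most $k+(k+1)c=N$ variables. It uses $O(N^2s)$ functions, a chain of length at most $L$, and a domain of degree at most $(k+1)\gamma$. The upper bound follows from (7), Lemma 1.2 and Proposition 2.3.

**Step four:** *the lower bound.* Take the construction of §3.3 with $\nu=1$, $n_0=\kappa=k+1$ and $n_1=n-k-1$. It presents $G$ as the projection of a bounded semi-Pfaffian set $X'\subseteq\mathbb R^{n_0}\times\mathbb R^{n_1}$. The fibers $X_\lambda=\{(u,\lambda y)\mid(u,y)\in X'\}$ have the same format as $X'$, and their limit is $\overline G\times\{0\}$. Since $n_0+\kappa n_1=N-k$, the cycles found in §3.3 give the stated bound. $\square$

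## 5. Betti numbers of limit sets

A *relative closure* has the form $\check X\setminus\check Y$, and a *limit set* is a finite union of relative closures [G]. Both are covered by the following theorem.

**Theorem 5.1 (Limit sets).** *Let $S\subseteq\mathbb R^n$ be a Boolean combination of the Hausdorff limits of $r$ families of format $(n,\ell,D,s)$. Then*
$$b(S)\le\gamma\,\Lambda(n^2+n,\,n\ell)\;r^n(sD)^{n(n+1+\ell)}.$$

For $n\ge2$, Theorem 4.1 with $k+1=\lceil n/2\rceil$ shows that the exponent of $D$ is optimal within a factor 4.

**Lemma 5.2 (Smoothing).** *Let $X\subseteq U$ be non-empty, bounded and of format $(n,\ell,D,s)$, with $\gamma\le D$. Then $X$ is arbitrarily close in Hausdorff distance to compact definable sets $X'\subseteq U$ of the following kind. The boundary of $X'$ is a union of components of a regular level set $\{F=0\}$, where $F$ has degree $O(sD)$ in the same chain.*

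**Proof.** Fix $\rho>0$ and a finite $\rho$-dense subset $P$ of $X$. Choose $H_\varepsilon>0$ on $P$. As in the proof of Lemma 1.4, we can choose $0<\eta<\delta$ so that
$$\Omega=\{x\in U\mid H_\varepsilon>0,\ g_{\delta,\eta}>0\}$$
contains $P$ and lies in the $\rho$-neighbourhood of $X$. Here $g_{\delta,\eta}$ is the function (2) for $X$.

The function $G=H_\varepsilon\prod(p_i^2-\delta^2)(p_i^2-\eta^2)$ has no zero in $\Omega$ and vanishes on its boundary. For a small regular value $a>0$ of $G^2$, take $F=G^2-a$ and $X'=\Omega\cap\{F\ge0\}$. $\square$

**Proof of Theorem 5.1.** Let $Y_1,\dots,Y_r$ be the limits, which we may assume non-empty. Take a core $A$ and an envelope $A^+$ of $S$. Choose $H=R^2-|x|^2$ positive on $A$, and put $B=\{H\ge0\}\setminus A^+$.

The set $S$ is given by sign conditions on the functions $\operatorname{dist}(\cdot,Y_i)$. Lemma 1.4 provides a lattice combination that is positive on $A$ and negative on $B$. These inequalities persist when each $Y_i$ is replaced by a sufficiently close set $Y_i'$. Obtain $Y_i'$ by applying Lemma 5.2 to a fiber with $\lambda\ll1$, and let $F_i$ be the equation of its boundary. Call the resulting lattice combination $g$.

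For small $c>0$, the set $T_c=\{\min(g,H)>c\}$ lies between $A$ and $A^+$. Its boundary is contained in the union of the sphere $\{H=c\}$ and of $O(nr)$ sets $\{\operatorname{dist}(\cdot,Y_i')=\rho\}$, where $\rho=\pm c+\mathrm{const}$. Restrict $c$ to an interval on which no $\rho$ vanishes, and discard the negative ones. Each remaining set lies in the projection of the compact set
$$V_{i,\rho}=\{(x,y)\in\mathbb R^n\times\partial Y_i'\mid|x-y|^2=\rho^2,\ (x-y)\wedge\nabla F_i(y)=0\}.$$

Let $\Delta_c$ be the union of the projections of these sets and of $\{H=c\}\times\{0\}$. If $(x,y)\in V_{i,\rho}$, then $\rho^2$ is a critical value of $|x-\cdot|^2$ on $\partial Y_i'$. By Sard's theorem and o-minimality, each $x$ therefore lies in finitely many $\Delta_c$, and Lemma 1.5 applies.

A union of $n$ sets $\Delta_c$ is a union of $O(n^2r)$ projections of compact sets. A fibered product of at most $n$ of these compact sets is a union of components of a Pfaffian variety. That variety has at most $n^2+n$ variables, equations of degree $O(sD)$, a chain of length at most $n\ell$, and a domain of degree at most $n\gamma$. Lemmas 1.2 and 2.2 give the theorem. $\square$

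**Remark 5.3.** For relative closures, the exponent is quadratic in $n$ already for $b_1$. Take the family of Step four in $\mathbb R^{n-2}$, with $\kappa=\lfloor n/2\rfloor-1$ and closed intervals, so that its fibers are compact. Subtract its limit from $[0,M_1]^\kappa\times\{0\}$, and multiply by a circle. The result is a relative closure with $b_1\ge(M_1-1)^\kappa$, which for $\ell=0$ has order $(sD)^{n^2/4-O(n)}$. So the constants in the exponents $O(kn)$ and $O(k(n+\ell))$ stated in [Z3, §3.3] cannot be independent of $n$.
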